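\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage{dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\def\ind{{\mathds 1}}
\def\one{{\mathbf 1}}
\def\var{{\rm Var}}
\def\tr{{\rm tr}}
\def\op{{\rm op}}
\def\reals{{\mathbb R}}
\def\cplx{{\mathbb C}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cY{{\mathcal Y}}
\def\pto{\stackrel{P}{\to}}
\def\dto{\stackrel{d}{\to}}

\begin{document}

\title{\LARGE On inference for U-statistics of any order under data heterogeneity, without a central limit theorem}
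\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Motivated by the problem of assessing weighted U-statistics of independent but non-identically distributed data, we construct a confidence interval for the expectation of such a statistic that does not rest on approximating its distribution. The interval is the range of a smoothed, reweighted statistic over a ball of weights, and it uses the ordinary normal critical value. We prove its asymptotic validity under a Lindeberg condition and a bound on higher-order jackknife differences. No homogeneity, symmetry, or nondegeneracy is assumed, the order may be as large as the sample size, and the limit law need not be Gaussian or even exist. For asymptotically linear statistics the interval is equivalent to the jackknife Wald interval. The proof constructs a needle decomposition on general product spaces. We apply the theory to Kendall's tau, the average-precision correlation, and subagged estimators with subsample size proportional to the sample size.
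\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X_1,\ldots,X_n$ be independent, with distributions $P_1,\ldots,P_n$ that may all differ. We seek confidence sets for the expectation $\theta_n$ of
\begin{equation}\label{eq:U}
U_n=\sum_{I\subset\{1,\ldots,n\}}h_I(X_I),\qquad X_I:=(X_i)_{i\in I},
\end{equation}
where the known kernels $h_I$ may depend on $I$ and $n$ in any way. The class contains every weighted U-statistic of degree $m$,
\begin{equation}\label{eq:weighted}
U_n=\frac{(n-m)!}{n!}\sum_{i_1,\ldots,i_m\ {\rm distinct}}a(i_1,\ldots,i_m)h(X_{i_1},\ldots,X_{i_m}).
\end{equation}
Since the size of $I$ is not restricted, it also contains averages of an arbitrary estimator over subsamples.

The problem comes from \citet{HQ}, who wanted confidence intervals for Kendall's tau and the average-precision (AP) correlation of \citet{YAR}. In that application $X_i$ is the score that a ranking algorithm gives to the $i$-th best item, so identically distributed scores correspond to a useless algorithm. Han and Qian proved a central limit theorem for \eqref{eq:weighted} when its linear part dominates, and showed that Efron's bootstrap estimates the variance when the $P_i$ are nearly equal. For the two correlations, their bootstrap theory requires every $P(X_i>X_j)$ to tend to $1/2$.

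Outside this region there is often no sampling distribution that one could hope to estimate. With one observation from each $P_i$, noise cannot in general be separated from heterogeneity. Moreover, the linear part need not dominate. Even Kendall's tau can have a chi-squared limit (Example \ref{ex:chi}), and near degeneracy the limit depends on quantities that cannot be estimated consistently.

We show that valid inference does not require this distribution. Let $U_n(w)$ be the statistic computed with weight $w_i$ on $X_i$, let $\gamma$ be the standard Gaussian law, and let $z$ be its $1-\alpha/2$ quantile. In its simplest form our interval is
\begin{equation}\label{eq:simple}
\Big\{\int U_n\{\one+(s+t)y\}\,\gamma(ds):\ \sum_{i=1}^ny_i^2\le1,\ |t|\le z\Big\}.
\end{equation}
The main theorem states that \eqref{eq:simple} covers $\theta_n$ with asymptotic probability at least $1-\alpha$ under two conditions: no single observation has a noticeable influence, and the higher-order jackknife differences are not of larger order than the standard deviation. The same number $z$ serves for every kernel, weight function, order, and limit law. In regular cases the interval is equivalent to the jackknife Wald interval, so $z$ cannot be reduced. One may also require $y$ to sum to zero within strata. This preserves validity whether or not the strata are homogeneous, and in regular cases it gives the oracle length when they are. For $d$ statistics jointly, the chi-squared quantile with $d$ degrees of freedom applies.

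\subsection{Other related work}

For sample means, \citet{Liu} and \citet{LS} showed that differences among the means inflate resampling variances. For i.i.d.\ data, \citet{AG} showed how to bootstrap a U-statistic whose order of degeneracy is known. When it is unknown, \citet{Menzel} proved for two-way arrays that the sampling law cannot be estimated uniformly, and gave a conservative procedure; see also \citet{DDG}. \citet{LeMinh} determined when Gaussian inference is uniformly valid for fixed-order U-statistics of exchangeable arrays, and otherwise switches to a wider procedure by means of a diagnostic. For smooth functions of a finite-dimensional parameter, \citet{AM} used critical values that increase with curvature, and \citet{BN} showed that the usual chi-squared value remains valid in dimension two under geometric conditions. These results do not cover heterogeneous observations with general weights, or unbounded order.

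Inference for U-statistics of growing order has relied on asymptotic normality \citep{MH,WA,PCM}, which can fail when the subsample size is proportional to $n$ \citep{BY}. The HulC of \citet{KBW} needs no limit law, but it requires a bound on the median bias and is wider than the Wald interval.

Several of our ingredients have earlier sources. Optimizing a statistic over nearby weights is the idea behind nonparametric tilting \citep{Efron} and empirical likelihood \citep{Owen}. Splitting a measure into one-dimensional pieces that preserve an integral is the localization, or needle, method \citep{KLS,K17}. Stochastic versions appear in \citet{Eldan}, in \citet{K18} for Gaussian measures, and in \citet{EKZ} for Ising models. Our sequential construction borrows the posterior matching step of feedback coding \citep{SF}. To our knowledge, the interval \eqref{eq:simple} and the realization of Gaussian needles by reweighting an arbitrary independent sample are new.

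\subsection{Notation}

Write $[n]=\{1,\ldots,n\}$ and $\one=(1,\ldots,1)^\top$. The symbol $|\cdot|$ denotes cardinality, Euclidean norm, or Frobenius norm, and $\|\cdot\|_\op$ is the operator norm. We put $a\cdot b=a^\top b$, also for complex vectors. For a measure $P$ we write $Pg=\int g\,dP$. For a function $g$ of $x_S$, $\|g\|$ is its norm in $L^2(\otimes_{i\in S}P_i)$. The standard Gaussian law on $\reals^d$ is $\gamma$, and $\Phi,\phi$ are the univariate distribution function and density. The letter $C$ denotes constants not depending on $n$, and $a_n\lesssim b_n$ means $a_n\le Cb_n$.

\subsection{Structure of the manuscript}

Section \ref{sec:main} defines the confidence set and gives its coverage and size. Section \ref{sec:app} treats rank correlations and subagging, and Section \ref{sec:disc} discusses limitations. The proofs are in the Appendix.

\section{Main results}\label{sec:main}

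We work with a triangular array and usually drop the subscript $n$. The $X_i$ take values in standard Borel spaces. The kernels in \eqref{eq:U} are square integrable with values in $\reals^d$. The dimension $d$ and the level $\alpha\in(0,1)$ are fixed, and $z$ is the square root of the $1-\alpha$ quantile of $\chi^2_d$. Put $\theta=EU$ and $\sigma^2=E|U-\theta|^2>0$.

For $w\in\cplx^n$ and $S\subset[n]$, define
\[
U(w):=\sum_{I\subset[n]}h_I(X_I)\prod_{i\in I}w_i,\qquad \partial_SU:=\sum_{I\supset S}h_I(X_I).
\]
Then $U=U(\one)$ and
\begin{equation}\label{eq:taylor}
U(\one+u)=\sum_{S\subset[n]}\partial_SU\prod_{i\in S}u_i .
\end{equation}
Here $\partial_{\{i\}}U$ is the change caused by deleting $X_i$, and $\partial_SU$ is the iterated jackknife difference. By M\"obius inversion, any statistic that can be computed on every subsample has a unique representation \eqref{eq:U} in which $U(w)$, $w\in\{0,1\}^n$, are its subsample values. Let $\nabla$ be the $n\times d$ matrix with rows $(\partial_{\{i\}}U)^\top$, and let $\mu:=E\nabla$.

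Choose a nonrandom orthogonal projection $\Pi$ on $\reals^n$ with
\begin{equation}\label{eq:lev}
\max_{i\in[n]}\Pi_{ii}\to0 .
\end{equation}
Examples are $\Pi=0$, the projection onto constants, and averaging within strata of growing size. With $\cY:=\{Y\in\reals^{n\times d}:\|Y\|_\op\le1,\ \Pi Y=0\}$, the confidence set is
\begin{equation}\label{eq:C}
\cC_n:=\Big\{\int_{\reals^d}U\{\one+Y(s+t)\}\,\gamma(ds):\ Y\in\cY,\ t\in\reals^d,\ |t|\le z\Big\}.
\end{equation}
It is compact and connected, so it is an interval when $d=1$. For a real statistic of degree two it is the range of
\begin{equation}\label{eq:deg2}
U+t\,\nabla^\top y+(1+t^2)\sum_{i<j}h_{\{i,j\}}(X_i,X_j)\,y_iy_j,\qquad |y|\le1,\ \Pi y=0,\ |t|\le z .
\end{equation}
For each $t$, finding the extremes of \eqref{eq:deg2} is a standard trust-region problem.

To state the assumptions, fix any $\rho>1$; it plays no part in computing $\cC_n$. Define
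\[
J_n:=\sum_{|S|\ge2}\rho^{|S|}E|\partial_SU|^2,\qquad D_iU:=U-E(U\mid X_j,\,j\ne i),\qquad \Lambda(x):=\frac{|x|^3}{1+|x|}.
\]

\begin{theorem}[Inference validity]\label{thm:valid}
Let $v_n>0$ be any numbers with $\sigma^2+J_n\le v_n^2$. Assume \eqref{eq:lev} and
\begin{equation}\label{eq:lind}
\cL_n:=\sum_{i=1}^nE\Lambda(D_iU/v_n)\to0 .
\end{equation}
\begin{enumerate}
\item[(i)] For every $\epsilon>0$, $\ \liminf_{n}P\{{\rm dist}(\theta,\cC_n)\le\epsilon v_n\}\ge1-\alpha$.
\item[(ii)] If $d=1$ and $v_n\lesssim\sigma$, then $\ \liminf_{n}P(\theta\in\cC_n)\ge1-\alpha$.
\end{enumerate}
\end{theorem}

Thus, for a real statistic, it suffices that $J_n\lesssim\sigma^2$ and that \eqref{eq:lind} holds with $\sigma$ in place of $v_n$. Nothing is assumed about $\mu$, which carries the first-order heterogeneity. Since the array is arbitrary, the conclusions are uniform over classes in which the assumptions hold uniformly.

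\begin{remark}
We always have $\sum_iE|D_iU|^2\lesssim v_n^2$ (Lemma \ref{lem:basic}), so \eqref{eq:lind} is equivalent to Lindeberg's condition for the $D_iU/v_n$. It cannot be dropped. If $U$ is a sum of $n$ Bernoulli$(1/n)$ variables, then $\theta=1$, while $\cC_n=\{0\}$ with probability tending to $e^{-1}$.
\end{remark}

The theorem rests on the following lemma.

\begin{lemma}[Needle decomposition]\label{lem:needle}
Let $\sigma^2+J_n\le v_n^2$, and assume \eqref{eq:lev} and \eqref{eq:lind}. On an enlarged probability space there are random $Y_n\in\cY$ and $t_n\in\reals^d$ such that $\mu^\top Y_n=0$, $t_n\dto N(0,I_d)$, and
\begin{equation}\label{eq:needle}
\int U\{\one+Y_n(s-t_n)\}\,\gamma(ds)=\theta+o_P(v_n).
\end{equation}
\end{lemma}

To see the idea, suppose that $d=1$ and that the data form a standard Gaussian vector $X$. Suppose its law is a mixture of laws of the form $a+ty$, with $t\sim N(0,1)$ and $|y|\le1$, under each of which a statistic $f(X)$ has mean $\theta$. Then $\theta=\int f\{X+y(s-t)\}\gamma(ds)$. The variable $t$ is a Gaussian pivot, whatever the law of $f(X)$. Neither $t$ nor $y$ is observed, so we search over both. Lemma \ref{lem:needle} says that such a decomposition exists approximately for general independent data, and that one can move along its pieces by reweighting the observed sample.

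We next describe the size of $\cC_n$. Define the residual heterogeneity factor
\[
H_n:=|(I_n-\Pi)\mu|^2/\sigma^2 .
\]

\begin{theorem}[Size of the confidence set]\label{thm:length}
\hfill
\begin{enumerate}
\item[(i)] The Hausdorff distance between $\cC_n$ and the jackknife Wald ellipsoid $\{U+\nabla^\top u:|u|\le z,\ \Pi u=0\}$ is $O_P(J_n^{1/2})$. The diameter of $\cC_n$ is $O_P[\{\sigma^2(1+H_n)+J_n\}^{1/2}]$.
\item[(ii)] Under the assumptions of Theorem \ref{thm:valid}(ii), suppose also that $J_n=o(\sigma^2)$. Then the endpoints of $\cC_n$ are $U\pm z\sigma(1+H_n)^{1/2}\{1+o_P(1)\}$, and
\[
P(\theta\in\cC_n)=2\Phi\{z(1+H_n)^{1/2}\}-1+o(1).
\]
In particular, if $H_n\to0$, the interval is asymptotically exact and has the oracle length $2z\sigma$.
\end{enumerate}
\end{theorem}

\begin{remark}
No valid procedure can remove the factor $1+H_n$ in general. Let $U$ be the mean of independent Bernoulli$(p_i)$ variables, and let $\Pi$ project onto constants. If all $p_i\in\{1/4,3/4\}$, then $\sigma^2=3/(16n)$, and $\cC_n$ has length at most $\{z+o_P(1)\}n^{-1/2}$. Suppose another interval is asymptotically valid along all arrays with $p_i\in[1/4,3/4]$, and has length at most $(z-\epsilon)n^{-1/2}$ with probability tending to one along all the two-valued arrays. The uniform mixture of the latter is the i.i.d.\ Bernoulli$(1/2)$ law. The length bound therefore holds under that law, and by contiguity when $p_i\equiv1/2+cn^{-1/2}$ for any fixed $c$. The midpoint of the interval would then violate the local asymptotic minimax bound for zero-one loss \citep[Theorem 8.11]{vdV}.
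\end{remark}

For the statistic \eqref{eq:weighted}, let $M_n$ be the largest second moment of $h(X_{i_1},\ldots,X_{i_m})$. As in \citet{HQ}, let $A_{2,2}(n)$ be the average of $|a(i_1,\ldots,i_m)a(j_1,\ldots,j_m)|$ over pairs of index vectors with at least two common entries.

\begin{corollary}[Weighted U-statistics]\label{cor:weighted}
Let $U$ be a real weighted U-statistic of fixed degree $m\ge2$, and assume \eqref{eq:lev}. If
\begin{equation}\label{eq:cor}
n^{-2}A_{2,2}(n)M_n\lesssim\sigma^2\qquad{\rm and}\qquad\sum_{i=1}^nE\Lambda(D_iU/\sigma)\to0,
\end{equation}
then $\liminf_nP(\theta\in\cC_n)\ge1-\alpha$. The conditions of the central limit theorem of \citet[Theorem 2.1]{HQ} imply \eqref{eq:cor} and $J_n=o(\sigma^2)$.
\end{corollary}

For bounded weights and second moments, the first condition in \eqref{eq:cor} holds whenever $\sigma\gtrsim1/n$. It therefore includes the whole transition from nondegeneracy to first-order degeneracy.

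\section{Application}\label{sec:app}

\subsection{Kendall's tau and AP correlation}

Both statistics have the form $U=\sum_{j<i}a_i\ind(X_j>X_i)-1$, where
\[
a_i=\frac4{n(n-1)}\ \ \text{for }\tau^{\rm Ken},\qquad a_i=\frac2{(n-1)(i-1)}\ \ \text{for }\tau^{\rm AP}.
\]
Split $[n]$ into consecutive blocks with lengths between $\sqrt n$ and $3\sqrt n$, and let $\Pi$ average within blocks. The interval is then given by \eqref{eq:deg2}.

\begin{corollary}[Inference for rank correlations]\label{cor:rank}
Let $P_1,\ldots,P_n$ be any distributions on $\reals$.
\begin{enumerate}
\item[(i)] We have $\liminf_nP(\theta\in\cC_n)\ge1-\alpha$ for $\tau^{\rm Ken}$ if $n\sigma\to\infty$, and for $\tau^{\rm AP}$ if $n\sigma/\log n\to\infty$. For $\tau^{\rm Ken}$ this also holds if $n\sigma\gtrsim1$ and $\sum_iE\Lambda(D_iU/\sigma)\to0$.
\item[(ii)] If $P_i$ is stochastically monotone in $i$ and $n^{3/4}\sigma/\log n\to\infty$, then for both statistics the endpoints of $\cC_n$ are $U\pm z\sigma\{1+o_P(1)\}$, and $P(\theta\in\cC_n)\to1-\alpha$.
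\end{enumerate}
\end{corollary}

The conditions under which \citet{HQ} prove normality of these statistics imply $\sigma\gtrsim n^{-2/3}$. For a location family with ordered means, part (ii) thus gives asymptotically exact inference throughout that region, with no smoothness condition on the means. The next example shows that part (i) reaches beyond asymptotic normality.

\begin{example}\label{ex:chi}
Let $k$ be even and let $B_1,\ldots,B_k$ be independent Bernoulli$(1/2)$ variables with sum $B$. The first $k/2$ scores are zero. The $i$-th of the next $k$ scores is $i$ if $B_i=1$ and $i-k-1$ otherwise. The last $k-1$ scores are $3/2,5/2,\ldots,k-1/2$. The number of pairs $j<i$ with $X_j>X_i$ is
\[
\frac k2(k-B)+\Big\{\sum_iB_i(k-i)-\binom B2\Big\}+\sum_iB_i(i-1)={\rm const}-\frac12\Big(B-\frac{k-1}2\Big)^2 .
\]
Hence the standardized $\tau^{\rm Ken}$ converges to $(1-\chi_1^2)/\sqrt2$. Here $\sigma$ is of order $1/n$ and $E|D_iU/\sigma|^3\lesssim n^{-3/2}$, so Corollary \ref{cor:rank}(i) applies.
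\end{example}

\subsection{Subagged estimators}

Let $k_I=k_I(X_I)$ be any real, square integrable estimator computed from the subsample $I$, such as the prediction of a tree. Let $\mathcal I$ contain each index independently with probability $p=p_n$. The subagged estimator $U=E(k_{\mathcal I}\mid X_1,\ldots,X_n)$ has the form \eqref{eq:U}, with
\[
U(w)=\sum_{I\subset[n]}k_I\prod_{i\in I}pw_i\prod_{i\notin I}(1-pw_i).
\]
Here the higher-order differences are controlled automatically.

\begin{corollary}[Subagging]\label{cor:bag}
Suppose $\sup_np_n<1/2$, and put $s_n^2:=p\,\var(k_{\mathcal I})$. Assume \eqref{eq:lev} and $\sum_iE\Lambda(D_iU/s_n)\to0$. Then $\cC_n$ has length $O_P(s_n)$, and $\liminf_nP\{{\rm dist}(\theta,\cC_n)\le\epsilon s_n\}\ge1-\alpha$ for every $\epsilon>0$. If $s_n\lesssim\sigma$, this also holds for $\epsilon=0$.
\end{corollary}

The base estimator need not be smooth, symmetric, or honest, and $p$ may be fixed. The target is the expectation of the subagged estimator, as in \citet{MH}.

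\section{Discussion}\label{sec:disc}

Theorem \ref{thm:valid} is an asymptotic inequality. We have not obtained a rate or studied finite-sample behavior, and outside the asymptotically linear case the interval can be conservative. We do not know whether the condition $v_n\lesssim\sigma$ in part (ii) is needed, or whether the enlargement in part (i) can be removed when $d>1$. Efficient computation beyond degree two is also left open.

The $X_i$ themselves need not be observed, since \eqref{eq:C} uses only the terms $h_I(X_I)$. They may be clusters, or the innovations of a nonstationary time series in which each observation depends on a known finite window of innovations. The theorems apply as stated to such data, provided their conditions are checked in that representation. General mixing sequences would require a further argument.

\appendix

\section{Proofs of main results}\label{sec:proofs}

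Supporting lemmas are stated where they are needed and proved in Appendix \ref{sec:support}. Two classical results are quoted in Appendix \ref{sec:aux}.

Direct differentiation shows that $\Lambda$ is convex and that $x\mapsto\Lambda(\sqrt x)$ is convex on $[0,\infty)$. Also, $\Lambda(x)\le\min(|x|^2,|x|^3)\le2\Lambda(x)$ and $\Lambda(x+y)\le4\Lambda(x)+4\Lambda(y)$. In particular, \eqref{eq:lind} is unaffected when $v_n$ is replaced by a sequence of the same order.

For complex measures $\zeta_i$, write $\zeta_S=\otimes_{i\in S}\zeta_i$. Define $g_S$ by $g_S(X_S)=E(\partial_SU\mid X_S)$. Expanding the products gives
\begin{equation}\label{eq:expand}
\sum_I\int h_I\,d\bigotimes_{i\in I}(P_i+\zeta_i)=\sum_S\zeta_Sg_S .
\end{equation}
This equals $U(w)$ when $\zeta_i=w_i\delta_{X_i}-P_i$. For $w=\one$, the terms $T_S:=\zeta_Sg_S$ form Hoeffding's orthogonal decomposition of $U$, and $D_iU=\sum_{S\ni i}T_S$. Let $T$ be the $n\times d$ matrix with rows $T_{\{i\}}^\top$. Put $\hat J:=\sum_{|S|\ge2}\rho^{|S|}|\partial_SU|^2$, so that $E\hat J=J_n$.

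\begin{lemma}\label{lem:basic}
\hfill
\begin{enumerate}
\item[(a)] $E|T_S|^2\le\|g_S\|^2\le E|\partial_SU|^2$. Hence $\sum_{S\ne\emptyset}\rho^{|S|}E|T_S|^2\le\rho\sigma^2+J_n$ and $\sum_iE|D_iU-T_{\{i\}}|^2\lesssim J_n$.
\item[(b)] $E|\nabla-\mu-T|^2\lesssim J_n$.
\item[(c)] For all $u\in\cplx^n$, $\ |U(\one+u)-U-\nabla^\top u|\le\hat J^{1/2}e^{|u|^2/(2\rho)}$.
\end{enumerate}
\end{lemma}

Since $E|T|^2\le\sigma^2$, parts (b) and (c) give random variables $B_n=O_P(1)$ such that
\begin{equation}\label{eq:growth}
|U(\one+u)-\theta-\mu^\top u|\le v_nB_ne^{|u|^2/(2\rho)}\qquad\text{for all }u\in\cplx^n .
\end{equation}

\subsection{Proof of Theorem \ref{thm:valid}}

\begin{proof}
Rescale so that $v_n=1$, and take $Y_n,t_n$ from Lemma \ref{lem:needle}. The left side of \eqref{eq:needle} lies in $\cC_n$ when $|t_n|\le z$, an event whose probability tends to $1-\alpha$. This proves (i). For (ii) we need the following fact.

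\begin{lemma}\label{lem:atom}
Under the assumptions of Theorem \ref{thm:valid}(ii), no weak limit point of $(U-\theta)/v_n$ has an atom at zero.
\end{lemma}

Put $\Psi_n(s):=U(\one+sY_n)-\theta$. Fix $c\in(1/(2\rho),1/2)$. Let $\mathcal E$ be the separable Banach space of entire functions $\Psi$, real on $\reals$, for which $|\Psi(s)|e^{-c|s|^2}\to0$ as $|s|\to\infty$, normed by the supremum of this quantity. By Montel's theorem the sets $\{\Psi:|\Psi(s)|\le Be^{|s|^2/(2\rho)}\text{ for all }s\}$ are compact in $\mathcal E$. By \eqref{eq:growth} and $\mu^\top Y_n=0$, the sequence $(\Psi_n,t_n)$ is tight. It suffices to prove (ii) along a subsequence on which it converges in law, say to $(\Psi,t)$.

For $\Psi\in\mathcal E$, define
\[
q_\Psi(r,\lambda):=\int\Psi(r+\lambda s)\gamma(ds),\qquad \cD:=\{(r,\lambda):0<\lambda\le1,\ |r|\le\lambda z\}.
\]
The function $q_\Psi$ is holomorphic for $r\in\cplx$ and $|\lambda|^2<1/(2c)$, and is jointly continuous in $(\Psi,r,\lambda)$ there. By Lemmas \ref{lem:needle} and \ref{lem:atom}, $t\sim N(0,1)$, and almost surely $q_\Psi(-t,1)=0$ and $\Psi(0)\ne0$.

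We claim that $q_\Psi$ takes both signs on $\cD$ when $|t|<z$. Otherwise its value zero at $(-t,1)$ is an extremum over a small rectangle $\{|r+t|\le\delta,\ 1-\delta\le\lambda^2\le1\}\subset\cD$. As a function of $r$ and the time variable $\lambda^2/2$, $q_\Psi$ solves the heat equation. By Lemma \ref{lem:max} it vanishes on the rectangle, and by analyticity it vanishes identically. This contradicts $q_\Psi(0,0)=\Psi(0)\ne0$.

The set $\mathcal O$ of those $\Psi$ for which $q_\Psi$ takes both signs on $\cD$ is open in $\mathcal E$. Taking $Y=\lambda Y_n$ and $t=r/\lambda$ in \eqref{eq:C} shows that $\theta+q_{\Psi_n}(r,\lambda)\in\cC_n$ for $(r,\lambda)\in\cD$. Since $\cC_n$ is an interval, $\Psi_n\in\mathcal O$ implies $\theta\in\cC_n$. The portmanteau theorem gives
\[
\liminf_nP(\theta\in\cC_n)\ge P(\Psi\in\mathcal O)\ge P(|t|<z)=1-\alpha .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:needle}}

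\begin{proof}
\textbf{Step I (reduction).} Let $v_n=1$. Let $\Pi'$ project onto the span of the range of $\Pi$ and the columns of $\mu$. Then $\Pi'-\Pi$ is a projection of rank at most $d$. We will find $Y_n$ with $\Pi'Y_n=0$.

By adding constants to $h_\emptyset$ and the $h_{\{i\}}$, we can subtract $\theta+\mu^\top u$ from $U(\one+u)$. This changes none of $\sigma$, $J_n$, $D_iU$, and $\mu^\top u=0$ whenever $\Pi'u=0$. Keeping $\Pi'$ fixed, we may therefore assume $\theta=0$ and $\mu=0$. Then $g_\emptyset=0$ and $g_{\{i\}}(X_i)=T_{\{i\}}$, so Lemma \ref{lem:basic}(a) gives
\begin{equation}\label{eq:gnorm}
\sum_S\rho^{|S|}\|g_S\|^2\le\rho .
\end{equation}

\textbf{Step II (a second sample and a pivot).} Fix $\eta\in(0,1)$. Until the end of Step V, constants may depend on $\eta$. Let $\gamma_L$ be $\gamma$ conditioned on $\{|t|\le L\}$. The next lemma perturbs the data into a second sample $\xi$ that says almost nothing about the mean of $U$.

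\begin{lemma}\label{lem:construct}
There are $\tau=\tau_n\to0$ and $L=L_n\to\infty$, not depending on $\eta$ and satisfying $L\tau\to0$, with the following property. For large $n$, the $X_k$ can be constructed jointly with variables $\xi_1,\ldots,\xi_n$, vectors $t_0,\ldots,t_n$, and random $\reals^d$-valued functions $\omega_1,\ldots,\omega_n$ so that (a)--(e) hold. Here $\cF_k:=\sigma(t_0,X_j,\xi_j:j\le k)$ and $\cG_k:=\sigma(\xi_j:j\le k)$.
\begin{enumerate}
\item[(a)] $\omega_k$ is $\cG_{k-1}$-measurable, $P_k\omega_k=0$, $|\omega_k|\le C\tau$, and $\sum_k\|\omega_k\|^2\le C$.
\item[(b)] $t_k$ is $\cF_k$-measurable, has law $\gamma_L$, and is independent of $\cG_k$.
\item[(c)] Given $\cF_{k-1}$, $X_k$ has law $P_k$, $\xi_k$ has law $(1-t_{k-1}\cdot\omega_k)P_k$, and for all $g\in L^2(P_k)$,
\[
E\{|g(X_k)-g(\xi_k)|^2\mid\cF_{k-1}\}\le CL\tau\|g\|^2 .
\]
\item[(d)] Put $\Omega_k:=P_k(\omega_k\omega_k^\top)$, $\ell_0(s):=s$, and $\ell_k(s):=(I_d+\Omega_k/2)\ell_{k-1}(s)+\omega_k(\xi_k)$. Then $\max_k|t_k-\ell_k(t_0)|\pto0$.
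\item[(e)] $\limsup_nE|E(U\mid\cG_n)|\le3(d\eta)^{1/2}$.
\end{enumerate}
\end{lemma}

The affine map $\ell_k$ is $\cG_k$-measurable. Its linear part $R_k=(I_d+\Omega_k/2)R_{k-1}$, with $R_0=I_d$, satisfies $\|R_k\|_\op\le C$ and $\|R_k^{-1}\|_\op\le1$.

\textbf{Step III (the direction).} Let $Z$ be the $n\times d$ matrix with $k$-th row $Z_k=\omega_k(X_k)^\top R_{k-1}$, and put $Y^0:=ZR_n^{-1}$. The difference $Z^\top Z-\sum_kR_{k-1}^\top\Omega_kR_{k-1}$ is a sum of martingale differences, with second moment at most $C\tau^2$. In the positive semidefinite order,
\[
R_{k-1}^\top\Omega_kR_{k-1}\preceq R_k^\top R_k-R_{k-1}^\top R_{k-1}.
\]
Summing gives $\|Y^0\|_\op\le1+o_P(1)$. The rows of $Z$ are also martingale differences, so
\[
E|\Pi'Z|^2=\sum_k\Pi'_{kk}E|Z_k|^2\le C\max_k\Pi_{kk}+Cd\tau^2\to0 .
\]
Thus $Y_n:=(I_n-\Pi')Y^0/\max(1,\|Y^0\|_\op)$ belongs to $\cY$, satisfies $\Pi'Y_n=0$, and obeys $|Y_n-Y^0|\pto0$.

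\textbf{Step IV (reweighting moves the pivot).} Call an $(\cF_k)$-adapted sequence of random complex measures $\zeta_k$ \emph{of type} $(a,b)$ if, for all $g\in L^2(P_k)$,
\[
|E(\zeta_kg\mid\cF_{k-1})|\le a_k\|g\|,\qquad E(|\zeta_kg|^2\mid\cF_{k-1})\le b^2\|g\|^2,
\]
where the $a_k$ are $\cF_{k-1}$-measurable and $\sum_ka_k^2\le a^2$. Our measures are combinations of $\delta_{X_k}$, $\delta_{\xi_k}$, and $P_k$. Both atoms have conditional laws absolutely continuous with respect to $P_k$, so $\zeta_Sg_S$ is defined almost surely.

\begin{lemma}\label{lem:stable}
If $\zeta$ is of type $(a,b)$ with $b^2<\rho$, then
\[
E\Big|\sum_S\zeta_Sg_S\Big|^2\le e^{a^2/(\rho-b^2)}\sum_S\rho^{|S|}\|g_S\|^2 .
\]
\end{lemma}

Let $f(s)$ be the value of \eqref{eq:expand} when $P_k+\zeta_k=\delta_{\xi_k}+\{\omega_k\cdot\ell_{k-1}(s)\}P_k$. It is a $\cG_n$-measurable polynomial in $s$. We show that, for every $r$,
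\begin{equation}\label{eq:transfer}
\sup_{|s|\le r}|U(\one+Zs)-f(t_0+s)|\pto0 .
\end{equation}
By (d), choose $\epsilon_n\to0$ so that the events $\mathcal A_k:=\{|t_{k-1}-\ell_{k-1}(t_0)|\le\epsilon_n\}$ hold simultaneously with probability tending to one. For $s\in\cplx^d$ with $|s|\le r$, set
\begin{align*}
\zeta_k&:=(1+Z_ks)\delta_{X_k}-P_k,\\
\vartheta_k&:=\ind(\mathcal A_k)\big[\delta_{\xi_k}-\delta_{X_k}+\{\omega_k\cdot\ell_{k-1}(t_0+s)\}P_k-(Z_ks)\delta_{X_k}\big].
\end{align*}
By (c), their conditional means given $\cF_{k-1}$ are
\[
(\omega_k\cdot R_{k-1}s)P_k\qquad{\rm and}\qquad\ind(\mathcal A_k)\big[\omega_k\cdot\{\ell_{k-1}(t_0)-t_{k-1}\}\big]P_k .
\]
Also, $|Z_ks|\le C\tau$, and $|\omega_k\cdot\ell_{k-1}(t_0+s)|\le CL\tau$ on $\mathcal A_k$. By (a) and (c), $\zeta$ is of type $(C,1+C\tau)$ and $\vartheta$ is of type $(e_n,e_n)$, where $e_n:=C\{\epsilon_n+(L\tau)^{1/2}\}\to0$.

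For complex $x$ with $|x|\le e_n^{-1/2}$, the sequence $\zeta+x\vartheta$ is therefore of type $(C,1+o(1))$. By Lemma \ref{lem:stable} and \eqref{eq:gnorm}, the polynomial $G_s(x):=\sum_S(\zeta+x\vartheta)_Sg_S$ satisfies $E|G_s(x)|^2\le C$ on this disc. Cauchy's formula on its boundary gives $E|G_s(1)-G_s(0)|^2\le Ce_n$, uniformly in $|s|\le r$. The difference is a polynomial in $s$, and $r$ is arbitrary. Cauchy's formula on a polydisc then gives $E\sup_{|s|\le r}|G_s(1)-G_s(0)|^2\to0$. Finally, $G_s(0)=U(\one+Zs)$, and $G_s(1)=f(t_0+s)$ on $\bigcap_k\mathcal A_k$. This proves \eqref{eq:transfer}.

\textbf{Step V (integration).} Let $F:=f\circ\ell_n^{-1}$, which is $\cG_n$-measurable, and let $\Psi_n(s):=U(\one+Y_ns)$. Replacing $s$ by $R_n^{-1}s$ in \eqref{eq:transfer} shows that $U(\one+Y^0s)-F\{\ell_n(t_0)+s\}\pto0$ uniformly on bounded sets. By \eqref{eq:growth} and Cauchy's estimate, $u\mapsto U(\one+u)$ has an $O_P(1)$ Lipschitz constant on each centered ball of fixed radius. Using Step III, (d), and $t_n=O_P(1)$, we obtain for every $r$
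\begin{equation}\label{eq:F}
\sup_{|s|\le r}|F(s)-\Psi_n(s-t_n)|\pto0 .
\end{equation}
Hence $\sup_{|s|\le r}|F(s)|=O_P(1)$. Since $\Psi_n(0)=U$, we also have $\{U-F(t_n)\}\ind(|t_n|\le r)\pto0$.

On the $\cG_n$-measurable event $\{\sup_{|s|\le r}|F(s)|\le K\}$ the last variable is bounded in $L^2$, so it tends to zero in $L^1$. Take conditional expectations given $\cG_n$, use (b), and let $K$ grow. Together with \eqref{eq:F}, this gives
\[
E\{U\ind(|t_n|\le r)\mid\cG_n\}=\int_{|s|\le r}F\,d\gamma_L+o_P(1)=\int_{|s|\le r}\Psi_n(s-t_n)\gamma(ds)+o_P(1).
\]
Removing the restriction on the left changes it by at most $P(|t_n|>r)^{1/2}$ in $L^1$. Removing it on the right changes it by at most $B_n\int_{|s|>r}e^{|s-t_n|^2/(2\rho)}\gamma(ds)$. Since $\rho>1$, both errors vanish in probability as $r\to\infty$, uniformly in $n$. Therefore
\[
\int\Psi_n(s-t_n)\gamma(ds)=E(U\mid\cG_n)+o_P(1).
\]
By (e), for all large $n$ the left side exceeds $2\eta^{1/4}$ in norm with probability at most $4d^{1/2}\eta^{1/4}$. Letting $\eta=\eta_n\to0$ slowly enough proves \eqref{eq:needle}. The law of $t_n$ is $\gamma_L$, which tends to $\gamma$.
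\end{proof}

\subsection{Proof of Theorem \ref{thm:length}}

\begin{proof}
By Lemma \ref{lem:basic}(c), the integral in \eqref{eq:C} differs from $U+\nabla^\top Yt$ by at most $C\hat J^{1/2}$. The products $Yt$ fill the set $\{u:|u|\le z,\ \Pi u=0\}$. Also, $E|\nabla-\mu|^2\lesssim\sigma^2+J_n$ by Lemma \ref{lem:basic}(b). This proves (i).

For (ii), let $\sigma=1$ and $\bar\mu:=(I_n-\Pi)\mu$. By Lemma \ref{lem:basic} and part (i), $U-\theta=\sum_iT_{\{i\}}+o_P(1)$, $E|T|^2\to1$, and the endpoints are $U\pm z|\bar\mu+T-\Pi T|+o_P(1)$. The independent variables $T_{\{i\}}=E(D_iU\mid X_i)$ satisfy Lindeberg's condition by Jensen's inequality. Hence $U-\theta\dto N(0,1)$, $|T|^2\pto1$, and $\max_iET_{\{i\}}^2\to0$. The last fact gives $\var(\bar\mu\cdot T)\le o(1)H_n$. Moreover, $E|\Pi T|^2\le\max_i\Pi_{ii}\to0$. Thus $|\bar\mu+T-\Pi T|^2=(1+H_n)\{1+o_P(1)\}$, and (ii) follows.
\end{proof}

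\subsection{Proof of Corollary \ref{cor:weighted}}

\begin{proof}
Expand each $E(\partial_SU)^2$ over pairs of index vectors containing $S$, and apply the Cauchy--Schwarz inequality. There are $O(n^{2m-2})$ pairs with at least two common entries, and each occurs for at most $2^m$ sets $S$. Thus $J_n\lesssim n^{-2}A_{2,2}(n)M_n$, and Theorem \ref{thm:valid}(ii) applies.

The first rate condition of \citet[Theorem 2.1]{HQ} implies $n^{-2}A_{2,2}(n)M_n=o(\sigma^2)$. As shown in their proof, the second implies $\sum_iE|T_{\{i\}}|^3=o(\sigma^3)$. By Lemma \ref{lem:basic}(a),
\[
\sum_iE\Lambda(D_iU/\sigma)\lesssim\sigma^{-3}\sum_iE|T_{\{i\}}|^3+\sigma^{-2}J_n\to0 .\qedhere
\]
\end{proof}

\subsection{Proof of Corollary \ref{cor:rank}}

\begin{proof}
We have $J_n\le\rho^2\sum_{i\ge2}(i-1)a_i^2$. Setting $a_1:=a_2$, we also have $|D_iU|\le(i-1)a_i+\sum_{j>i}a_j$. So $J_n^{1/2}$ and all $|D_iU|$ are at most $b_n$, where $b_n=C/n$ for $\tau^{\rm Ken}$ and $b_n=C(\log n)/n$ for $\tau^{\rm AP}$. In degree two, $\sum_iE(D_iU)^2\le2\sigma^2$, whence $\sum_iE\Lambda(D_iU/\sigma)\le2b_n/\sigma$. Part (i) follows from Theorem \ref{thm:valid}(ii).

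For (ii), write $\mu_i=\sum_j\mu_{ij}$, where
\[
\mu_{ij}=a_jP(X_i>X_j)\ind(i<j)+a_iP(X_j>X_i)\ind(i>j).
\]
For fixed $j$, both probabilities are monotone in $i$, and $a_i$ is nonincreasing. The sequence $i\mapsto\mu_{ij}$ therefore has total variation at most $5a_j$. Hence $i\mapsto\mu_i$ has total variation at most $5\sum_ja_j\lesssim(\log n)/n$. Each block contributes to $|(I_n-\Pi)\mu|^2$ at most its length times the squared oscillation of $\mu$ on it. Thus $H_n\lesssim n^{-3/2}(\log n)^2/\sigma^2\to0$. Since also $b_n=o(\sigma)$, Theorem \ref{thm:length}(ii) applies.
\end{proof}

\subsection{Proof of Corollary \ref{cor:bag}}

\begin{proof}
Choose $\rho>1$ with $\rho\le(1-p)/p$ for all $n$. The weights $W_i=\ind(i\in\mathcal I)/p$ are independent with mean one and variance $(1-p)/p$, and $U(W)=k_{\mathcal I}$. By \eqref{eq:taylor},
\[
\sum_{S\ne\emptyset}\Big(\frac{1-p}p\Big)^{|S|}E(\partial_SU)^2=E\,\var(k_{\mathcal I}\mid X_1,\ldots,X_n)\le\var(k_{\mathcal I}).
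\]
It follows that $\sum_{S\ne\emptyset}\rho^{|S|}E(\partial_SU)^2\le2\rho s_n^2$. This sum bounds $J_n$ and $|\mu|^2$, and by Lemma \ref{lem:basic}(a) it bounds $\sigma^2$. Apply Theorems \ref{thm:valid} and \ref{thm:length}(i) with $v_n^2=4\rho s_n^2$.
\end{proof}

\section{Proofs of the supporting lemmas}\label{sec:support}

\subsection{Proof of Lemma \ref{lem:basic}}

\begin{proof}
The variable $T_S$ is an orthogonal projection of $g_S(X_S)$, which is a conditional expectation of $\partial_SU$. Since $j\lesssim\rho^j$, this gives (a).

For (b), differentiate \eqref{eq:expand} in $w_i$ at $w=\one$. With $\zeta_j=\delta_{X_j}-P_j$,
\[
\partial_{\{i\}}U=\sum_{S\ni i}(\delta_{X_i}\otimes\zeta_{S\setminus\{i\}})g_S .
\]
The terms are orthogonal and have second moments at most $\|g_S\|^2$. The term with $S=\{i\}$ is $E\partial_{\{i\}}U+T_{\{i\}}$. Hence $E|\nabla-\mu-T|^2\le\sum_{|S|\ge2}|S|\|g_S\|^2\lesssim J_n$.

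Part (c) follows from \eqref{eq:taylor}, the Cauchy--Schwarz inequality, and
\[
\sum_S\rho^{-|S|}\prod_{i\in S}|u_i|^2=\prod_i(1+|u_i|^2/\rho)\le e^{|u|^2/\rho}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:atom}}

\begin{proof}
Let $v_n=1$ and $\theta=0$. We first pass to Gaussian variables by the replacement method of \citet{Rotar} and \citet{MOO}. Let $(e_{ij})_j$ be an orthonormal basis of the centered functions in $L^2(P_i)$, and put $x_i=(e_{ij}(X_i))_j$. Hoeffding's decomposition writes $U$ as an $L^2$-convergent multi-affine series $Q(x_1,\ldots,x_n)$. Let $G=(G_1,\ldots,G_n)$ consist of independent standard Gaussian sequences, and set $Q_k:=Q(x_1,\ldots,x_k,G_{k+1},\ldots,G_n)$.

Write $Q_k=R+D$ and $Q_{k-1}=R+D'$, where $R$ does not involve the $k$-th argument and $D,D'$ are linear in it. Given the other arguments, $D$ and $D'$ are centered and have the same variance. For $\psi$ with bounded derivatives of orders zero to three, Taylor's formula gives
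\[
|E\psi(Q_k)-E\psi(Q_{k-1})|\lesssim E\Lambda(D)+E\Lambda(D').
\]
Fix $m$. Split $D=D^-+D^+$, where $D^-$ collects the terms of degree at most $m$ in $G$. Given $X_1,\ldots,X_k$, the second moment of $D^-$ is at most $s^2:=E\{(D_kU)^2\mid X_1,\ldots,X_k\}$. By Lemma \ref{lem:hyper}, its third absolute moment is at most $C_ms^3$. Convexity of $\Lambda(\sqrt{\,\cdot\,})$ gives $E\Lambda(D^-)\le2C_mE\Lambda(s)\le2C_mE\Lambda(D_kU)$. Also, $E(D^+)^2\le\sum_{S\ni k,|S|>m}ET_S^2$. The same bounds hold for $D'$, by conditioning on $X_1,\ldots,X_{k-1}$. Summing over $k$ and using Lemma \ref{lem:basic}(a),
\[
|E\psi(U)-E\psi\{Q(G)\}|\lesssim C_m\cL_n+\sup_{j>m}j\rho^{-j}.
\]
Letting $n\to\infty$ and then $m\to\infty$ shows that $U$ and $Q(G)$ have the same weak limit points.

Take a subsequence along which they converge. Let $G'$ be an independent copy of $G$, and put $V_n(s):=Q(G\cos s+G'\sin s)$. For each $s$, $V_n(s)$ has the law of $Q(G)$. The terms of degree $j$ have frequencies at most $j$. Hence the Fourier coefficients satisfy
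\[
E|\hat V_n(l)|^2\le\sum_{|S|\ge|l|}ET_S^2\le\rho^{1-|l|}.
\]
For $1<\rho'<\rho$, the sums $\sum_l(\rho')^{|l|}|\hat V_n(l)|^2$ are thus bounded in probability. Along a further subsequence, $V_n$ converges in law in $C[0,2\pi]$ to a process $V$ with real-analytic periodic paths.

All $V(s)$ have the limit law, and $V(0)$ and $V(\pi/2)$ are independent. Let $\beta:=P\{V(0)=0\}$. A path has finitely many zeros unless it vanishes identically, so Fubini's theorem gives
\[
\beta=P(V\equiv0)\le P\{V(0)=V(\pi/2)=0\}=\beta^2 .
\]
Thus $\beta\in\{0,1\}$. By Lemmas \ref{lem:hyper} and \ref{lem:basic}(a), $Q(G)$ is bounded in $L^{1+\rho}$. Hence $EV(0)^2=\lim\sigma^2>0$, and $\beta=0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:construct}}

\begin{proof}
Recall that $EU=0$, $E|U|^2\le1$, and $\cL_n\to0$.

\textbf{Step I (a transport map).} For $0<|a|\le1/(2L)$ and $|t|\le L$, write $t=t_\perp+ra/|a|$ with $t_\perp\cdot a=0$, and put $l=(L^2-|t_\perp|^2)^{1/2}$. Define $\psi_a(t):=t_\perp+r'a/|a|$, where
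\[
\Phi(r')=\Phi(r)+|a|\{\phi(r)-\phi(l)\}.
\]
Let $\psi_0$ be the identity. The right side has derivative $(1-|a|r)\phi(r)>0$ in $r$, and equals $\Phi(\pm l)$ at $r=\pm l$. So $\psi_a$ maps the law $(1-a\cdot t)\gamma_L(dt)$ to $\gamma_L$.

Put $\kappa=\kappa(t):=\phi(l)/\phi(r)=e^{-(L^2-|t|^2)/2}$. Taylor's formula for $\Phi^{-1}$ on $[\Phi(-L),\Phi(L)]$ gives
\begin{equation}\label{eq:psi}
\big|\psi_a(t)-t-(1-\kappa)a-\tfrac12(1-\kappa)^2(a\cdot t)a\big|\le C_L|a|^3,
\end{equation}
where $C_L\ge L^2$ depends only on $L\ge1$. Set $\tau:=(\cL_n+1/n)^{1/2}$, and let $L\to\infty$ so slowly that $C_L\tau\to0$.

\textbf{Step II (the recursion).} Draw $t_0\sim\gamma_L$, and suppose that the first $k-1$ steps have been made. Let $M_k:=E(U\mid X_1,\ldots,X_k)$, a fixed function of $X_1,\ldots,X_k$. Write $M_k-M_{k-1}=\Delta_k(X_k)$, where the function $\Delta_k$ depends on $X_1,\ldots,X_{k-1}$ and $P_k\Delta_k=0$. Define
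\begin{align*}
\bar\Delta_k(x)&:=E\{\Delta_k(x)\mid\cG_{k-1}\},\\
\tilde\Delta_k&:=\bar\Delta_k\ind(|\bar\Delta_k|\le\tau)-P_k\{\bar\Delta_k\ind(|\bar\Delta_k|\le\tau)\},\\
K_{k-1}&:=E(M_{k-1}t_{k-1}^\top\mid\cG_{k-1}).
\end{align*}
Choose measurably a polar decomposition $K_{k-1}=Q_kO_k$, with $Q_k$ positive semidefinite and $O_k$ orthogonal. Put
\[
\chi_k:=\ind\Big(\sum_{j<k}\|\omega_j\|^2\le\eta^{-3}\Big),\qquad N_k:=\chi_k(Q_k+\eta I_d)^{-1},\qquad\omega_k:=O_k^\top N_k\tilde\Delta_k .
\]
Then $|\omega_k|\le2\tau/\eta$, and for large $n$ we have $L|\omega_k|\le1/2$ and $\sum_k\|\omega_k\|^2\le\eta^{-3}+1$. This gives (a).

Let $\varrho:=-t_{k-1}\cdot\omega_k$, with positive and negative parts $\varrho^\pm$. Given $\cF_{k-1}$, draw $(X_k,\xi_k)$ from the sum of the measure $(1-\varrho^-)P_k$ on the diagonal and the measure $(\varrho^-P_k)\otimes(\varrho^+P_k)/P_k\varrho^+$. The latter is taken to be zero if $P_k\varrho^+=0$. The marginals are $P_k$ and $(1+\varrho)P_k$, and
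\[
E\{|g(X_k)-g(\xi_k)|^2\mid\cF_{k-1}\}\le2P_k(|\varrho||g|^2).
\]
This gives (c). In particular, the $X_k$ are independent with the required laws, and $M_k=E(U\mid\cF_k)$.

Finally, set $t_k:=\psi_{\omega_k(\xi_k)}(t_{k-1})$. If (b) holds for $k-1$, the law of $(t_{k-1},\xi_k)$ given $\cG_{k-1}$ is $\{1-t\cdot\omega_k(x)\}\gamma_L(dt)P_k(dx)$. So $\xi_k$ has law $P_k$ given $\cG_{k-1}$, and $t_{k-1}$ has law $\{1-t\cdot\omega_k(\xi_k)\}\gamma_L(dt)$ given $\cG_k$. By Step I, (b) holds for $k$.

We have $\sum_kE\|\Delta_k\|^2\le1$ and $\Delta_k(X_k)=E(D_kU\mid X_1,\ldots,X_k)$. Also, $|x|^2\ind(|x|>\tau)\le2\Lambda(x)/\tau$. Jensen's inequality therefore yields
\begin{equation}\label{eq:trunc}
\sum_kE\|\omega_k\|^2\le\eta^{-2},\qquad\sum_kE\|\bar\Delta_k-\tilde\Delta_k\|^2\le2\cL_n/\tau\to0 .
\end{equation}

\textbf{Step III (proof of (d)).} Define $\varepsilon_k$ by
\begin{equation}\label{eq:eps}
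t_k=(I_d+\Omega_k/2)t_{k-1}+\omega_k(\xi_k)+\varepsilon_k .
\end{equation}
Abbreviate $t=t_{k-1}$, $a=\omega_k(\xi_k)$, and $\kappa=\kappa(t)$. By \eqref{eq:psi},
\[
\varepsilon_k=-\kappa a+\tfrac12(1-\kappa)^2(a\cdot t)a-\tfrac12\Omega_kt+O(C_L\tau|a|^2).
\]
Given $\cF_{k-1}$, the mean of $a$ is $-\Omega_kt$, the mean of $(a\cdot t)a$ is $\Omega_kt+O(L^2\tau\|\omega_k\|^2)$, and the mean of $|a|^2$ is at most $2\|\omega_k\|^2$. Thus $E(\varepsilon_k\mid\cF_{k-1})=\kappa^2\Omega_kt/2+O(C_L\tau\|\omega_k\|^2)$. With $\beta(t):=C\{(1+|t|)\kappa(t)+(C_L\tau)^{1/2}\}$, we obtain
\begin{equation}\label{eq:epsbound}
|E(\varepsilon_k\mid\cF_{k-1})|\le\beta(t_{k-1})\|\omega_k\|^2,\qquad E(|\varepsilon_k|^2\mid\cF_{k-1})\le\beta(t_{k-1})^2\|\omega_k\|^2 .
\end{equation}
By (b), $E\{\beta(t_{k-1})^2\mid\cG_{k-1}\}=\int\beta^2d\gamma_L=:\beta_n^2$, and $\beta_n\to0$ by dominated convergence.

Now $t_k-\ell_k(t_0)=R_k\sum_{j\le k}R_j^{-1}\varepsilon_j$, where $R_j$ is $\cG_{j-1}$-measurable. Split the sum into its predictable and martingale parts. By \eqref{eq:epsbound}, (a), and Doob's inequality, $E\max_k|t_k-\ell_k(t_0)|\le C\beta_n$. This proves (d).

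\textbf{Step IV (growth of $K_k$).} By \eqref{eq:eps} and (c),
\begin{align*}
E(M_{k-1}t_k^\top\mid\cF_{k-1})&=M_{k-1}t_{k-1}^\top(I_d-\Omega_k/2)+M_{k-1}E(\varepsilon_k\mid\cF_{k-1})^\top,\\
E\{\Delta_k(X_k)t_k^\top\mid\cF_{k-1}\}&=P_k(\Delta_k\omega_k^\top)+E[\Delta_k(X_k)\{\omega_k(\xi_k)-\omega_k(X_k)+\varepsilon_k\}^\top\mid\cF_{k-1}].
\end{align*}
Adding these and conditioning on $\cG_{k-1}$ gives
\begin{equation}\label{eq:K}
E(K_k\mid\cG_{k-1})=K_{k-1}(I_d-\Omega_k/2)+P_k(\tilde\Delta_k\omega_k^\top)+\mathcal R_k .
\end{equation}
Let $W:=\max_k\{E(|U|^2\mid\cG_k)\}^{1/2}$. Doob's inequality gives $P(W>x)\le x^{-2}$, so $EW\le2$. By \eqref{eq:epsbound} and (c),
\[
|\mathcal R_k|\le\beta_nW\|\omega_k\|^2+C\|\omega_k\|\,E\{\beta(t_{k-1})\|\Delta_k\|\mid\cG_{k-1}\}+\|\omega_k\|\,\|\bar\Delta_k-\tilde\Delta_k\| .
\]
Hence (a), \eqref{eq:trunc}, and the Cauchy--Schwarz inequality give $\sum_kE|\mathcal R_k|\to0$.

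Let $\|K\|_*:=\max_O\tr(KO^\top)$ be the nuclear norm, where $O$ ranges over orthogonal matrices. Then $\|K_{k-1}\|_*=\tr\,Q_k$. Put $\Gamma_k:=P_k(\tilde\Delta_k\tilde\Delta_k^\top)$, so that
\[
\Omega_k=O_k^\top N_k\Gamma_kN_kO_k,\qquad P_k(\tilde\Delta_k\omega_k^\top)=\Gamma_kN_kO_k .
\]
Multiply \eqref{eq:K} by $O_k^\top$ and take traces. Since $N_kQ_kN_k\preceq N_k$,
\begin{align*}
E(\|K_k\|_*\mid\cG_{k-1})&\ge\tr\,Q_k-\tfrac12\tr(N_kQ_kN_k\Gamma_k)+\tr(N_k\Gamma_k)-\sqrt d\,|\mathcal R_k|\\
&\ge\|K_{k-1}\|_*+\tfrac12\tr(N_k\Gamma_k)-\sqrt d\,|\mathcal R_k| .
\end{align*}
Since $K_0=0$ and $E\|K_n\|_*\le E(|U||t_n|)\le\sqrt d$, summation gives
\begin{equation}\label{eq:budget}
\sum_kE\,\tr(N_k\Gamma_k)\le2\sqrt d+o(1).
\end{equation}

\textbf{Step V (proof of (e)).} Let $\bar M_k:=E(U\mid\cG_k)=E(M_k\mid\cG_k)$. For an $\cF_{k-1}$-measurable random function $g$, Bayes' formula reads
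\[
E\{g(\xi_k)\mid\cG_k\}=E[g(x)\{1-t_{k-1}\cdot\omega_k(x)\}\mid\cG_{k-1}]\big|_{x=\xi_k}.
\]
For $g\equiv M_{k-1}$ this equals $\bar M_{k-1}-K_{k-1}\omega_k(\xi_k)$. For $g=\Delta_k$ it equals $\bar\Delta_k(\xi_k)$, up to a term with second moment at most $C(L\tau)^2E\|\Delta_k\|^2$. By (c), $E|\Delta_k(X_k)-\Delta_k(\xi_k)|^2\le CL\tau E\|\Delta_k\|^2$. Together with \eqref{eq:trunc}, these facts give
\[
\bar M_k-\bar M_{k-1}=(\tilde\Delta_k-K_{k-1}\omega_k)(\xi_k)+r_k,\qquad\sum_kE|r_k|^2\to0 .
\]
On $\{\chi_k=1\}$ we have $\tilde\Delta_k-K_{k-1}\omega_k=(I_d-Q_kN_k)\tilde\Delta_k=\eta N_k\tilde\Delta_k$. Its squared $L^2(P_k)$ norm is $\eta^2\tr(N_k^2\Gamma_k)\le\eta\,\tr(N_k\Gamma_k)$. By orthogonality of martingale differences and \eqref{eq:budget},
\[
E\Big|\sum_k\chi_k(\bar M_k-\bar M_{k-1})\Big|^2\le2\sqrt d\,\eta+o(1).
\]
This sum equals $\bar M_n$ on $\{\chi_n=1\}$, and $P(\chi_n=0)\le\eta$ by \eqref{eq:trunc}. Since $E|\bar M_n|^2\le1$, we conclude that $E|\bar M_n|\le(2\sqrt d\,\eta)^{1/2}+\eta^{1/2}+o(1)$. This proves (e).
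\end{proof}

\subsection{Proof of Lemma \ref{lem:stable}}

\begin{proof}
It suffices to treat scalar $g_S$. For $S\subset\{k+1,\ldots,n\}$, let $g_S^k:=\sum_{R\subset[k]}\zeta_Rg_{R\cup S}$, a random function of $x_S$. Put $W_k:=\sum_{S\subset\{k+1,\ldots,n\}}\rho^{|S|}\|g_S^k\|^2$. Since $g_S^k=g_S^{k-1}+\zeta_kg_{S\cup\{k\}}^{k-1}$, we have
\begin{align*}
E(\|g_S^k\|^2\mid\cF_{k-1})&\le\|g_S^{k-1}\|^2+2a_k\|g_S^{k-1}\|\,\|g_{S\cup\{k\}}^{k-1}\|+b^2\|g_{S\cup\{k\}}^{k-1}\|^2\\
&\le\Big(1+\frac{a_k^2}{\rho-b^2}\Big)\|g_S^{k-1}\|^2+\rho\|g_{S\cup\{k\}}^{k-1}\|^2 .
\end{align*}
Multiplying by $\rho^{|S|}$ and summing shows that $W_k\exp\{-\sum_{j\le k}a_j^2/(\rho-b^2)\}$ is a supermartingale. The claim follows because $W_0=\sum_S\rho^{|S|}\|g_S\|^2$ and $W_n=|\sum_S\zeta_Sg_S|^2$.
\end{proof}

\section{Auxiliary lemmas}\label{sec:aux}

\begin{lemma}[{Nelson's hypercontractivity; see \citealp[Chapter 5]{Janson}}]\label{lem:hyper}
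If $Q=\sum_jQ_j$, with $Q_j$ in the $j$-th Wiener chaos of a Gaussian family, then for every $q\ge2$,
\[
(E|Q|^q)^{2/q}\le\sum_j(q-1)^jEQ_j^2 .
\]
\end{lemma}

\begin{lemma}[{Strong maximum principle; see \citealp[Section 2.3.3]{Evans}}]\label{lem:max}
Let $q(r,u)$ be a smooth solution of $\partial_uq=\partial_r^2q$ on $[r_0,r_1]\times[u_0,u_1]$. If $q$ attains its maximum or minimum over this rectangle at a point $(r,u_1)$ with $r_0<r<r_1$, then $q$ is constant on the rectangle.
\end{lemma}

\end{document}
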